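\documentclass[11pt]{article}
\usepackage[top=3cm,bottom=3cm,left=2.2cm,right=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\sand}{\mathbin{/\mkern-5mu/}}
\newcommand{\blk}[2]{\langle {#1}\sand {#2}\rangle}
\newcommand{\ts}[1]{\llbracket #1\rrbracket}
\newcommand{\lo}[1]{\mathsf{#1}}
\newcommand{\TW}{\lo{TW}}
\newcommand{\EW}{\lo{EW}}
\newcommand{\EWt}{\lo{EW}^{\circ\lo{t}}}
\newcommand{\dn}{{\sim}}
\newcommand{\z}{\mathbf{0}}
\newcommand{\up}{{\uparrow}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
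\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}

\title{Deciding entailment without contraction:\\
A block approach to the relevant logic $\EW$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The relevant logics $\lo T$, $\lo E$ and $\lo R$ are undecidable, whereas two of
their three contraction-free counterparts, $\TW$ and $\lo{RW}$, are decidable by
work of Giambrone and Brady. As far as we know, the question for the third
counterpart, $\EW$, has been open since the 1980s, even without negation. We
answer it by proving that $\EW$ has the finite model property, with a primitive
recursive bound on countermodels. The same holds for its positive version and
for its extension by fusion and Ackermann's constant. The proof is written in the notation of the binary
blocks that De Martin Polo and Gao introduced for $\lo B^+$. We describe worlds
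by blocks and arrange the descriptions in levels, so that whenever two blocks
share a node, one of the blocks is recorded in that node. We also show that
excluded middle destroys the result: every logic between $\EW$ with excluded
middle and $\lo R$ is undecidable, as is every logic between $\TW$ with reductio
and $\lo R$. This lets us settle the decision problem for all extensions of $\TW$
by seven standard principles. Exactly four of them are decidable.
\end{abstract}

\section{Introduction}\label{sec:intro}

The principal relevant logics are the systems $\lo T$, $\lo E$ and $\lo R$ of
Anderson and Belnap~\cite{AB75}. Urquhart proved all three
undecidable~\cite{Urq84}. Removing the axioms of contraction and reductio gives
three weaker systems, $\TW\subseteq\EW\subseteq\lo{RW}$, in which the situation
is different. Giambrone~\cite{Gia83,Gia85} decided the positive logics $\TW^+$
and $\lo{RW}^+$ by means of Gentzen calculi, and Brady~\cite{Bra90,Bra91} extended
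this to $\TW$ and $\lo{RW}$ with negation. Restall~\cite{Res98} later obtained
decision procedures of this kind from display calculi. On the negative side,
Knudstorp~\cite{Knu26} has recently shown that adding hypothetical syllogism to
$\TW^+$ is enough for undecidability.

The middle system $\EW$ is the contraction-free version of the logic of
entailment. The decision question for its positive version goes back to
Giambrone's thesis~\cite{Gia83}. We know of no decision procedure for $\EW^+$ or
$\EW$, and of no finite model theorem for either. The difficulty is that $\EW$
contains an $\lo{S4}$-like necessity. The method of Giambrone and Brady bounds
the amount of intensional structure in a proof search, and the structural rule
for this necessity creates such structure when it is read upwards. Filtration
works for many weaker logics~\cite{Fin74a,Bra03}, but in general it does not
preserve the frame conditions for prefixing and suffixing.

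We prove here that $\EW$ is decidable and has the finite model property. We then
treat excluded middle and reductio, the two standard axioms that are not covered
by the undecidability theorems just mentioned.

\smallskip
\noindent\textbf{Methodology.}\
Our notation follows the work of De Martin Polo and Gao~\cite{DG26} on $\lo B^+$.
They represent a triple of the Routley--Meyer relation by a node carrying a
\emph{binary block} $\blk{\Phi}{\Psi}$. Two further ideas of theirs have parallels in our proof. The
first is locality: their interpolants are computed from a single block, whatever
the size of the surrounding nested sequent. The second is their invariant for
depth relevance, in which the position of a node is traded against the
implicational complexity of a formula.

We use blocks semantically, and do not rely on any theorem of~\cite{DG26}.
A node is a set of worlds of a given countermodel, together with a level between
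$0$ and $n$, and levels add along blocks. The frame conditions for prefixing and
suffixing concern two blocks with a common node. The four remaining nodes divide
the total $n$ between them, so one block accounts for less than $n/2$. We record
this lighter block in the common node, where it plays the part of an interpolant.
Only finitely many records are needed, because each is built from lighter ones.
Necessity does not change the level, and it requires a separate lemma on finite
covers of preorders. Finally, we show that truth is tracked up to a margin of
levels determined by the formula.

Several ingredients have earlier sources. Our weight of a formula is a variant of
the degree used in~\cite{Gia85,Bra90}. Preserving a commutation condition by
filtrating through bounded bisimulation types is familiar from products of modal
logics~\cite{GS98}. The cover lemma is related to the selection of maximal points
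in transitive models~\cite{Fin74b}, and a new identity world is adjoined as
in~\cite{MR73,PS92}. In the undecidability proof, the way of generating a grid
and the use of parities follow Knudstorp~\cite{Knu26}.

\smallskip
\noindent\textbf{Contribution of this paper.}\
First, we prove the finite model property and decidability for $\EW$
(Theorem~\ref{thm:fmp}), and also for $\EW^+$ and for $\EW$ with fusion and
$\lo t$ (Theorem~\ref{thm:variants}). Second, we prove that every logic between
$\lo{EWX}$ and $\lo R$, or between $\lo{TWR}$ and $\lo R$, is undecidable
(Theorem~\ref{thm:undec}). Here the suffixes $\lo X$ and $\lo R$ stand for
excluded middle and reductio. In particular, $\lo{RWX}$ is undecidable. Third, we
show that $\lo{TWX}$ is decidable. Together with the earlier results, this yields
a complete classification of the standard extensions of $\TW$
(Theorem~\ref{thm:class}).

\smallskip
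\noindent\textbf{Structure of the paper.}\
Section~\ref{sec:logic} presents the logics and their semantics.
Section~\ref{sec:blocks} builds a finite frame out of blocks, and
Section~\ref{sec:track} turns it into a countermodel. Section~\ref{sec:undec}
deals with excluded middle and reductio, and Section~\ref{sec:con} lists some
remaining questions. Routine Hilbert derivations are collected in the appendix.

\section{The contraction-free logic of entailment $\EW$}\label{sec:logic}

This section fixes the Hilbert systems and states the standard semantic facts
that we use.

\begin{definition}
Formulas are built from a countably infinite set $\lo{At}$ of atoms by
$\land,\lor,\to$ and $\dn$. We write $|A|$ for the length of $A$. The
\emph{weight} $w(A)$ is given by
\[
\begin{gathered}
w(p)=1,\qquad w(\dn A)=w(A),\qquad w(A\to B)=w(A)+w(B),\\
w(A\land B)=w(A\lor B)=\max\{w(A),w(B)\}.
\end{gathered}
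\]
\end{definition}

\begin{figure}[t]
\centering\small
\begin{tabular}{ll@{\qquad}ll}
$\lo{ax1}$ & $A\to A$ &
$\lo{ax6}$ & $A\land(B\lor C)\to(A\land B)\lor(A\land C)$\\
$\lo{ax2}$ & $A_1\land A_2\to A_i$ &
$\lo{ax7}$ & $(A\to B)\to((C\to A)\to(C\to B))$\\
$\lo{ax3}$ & $(A\to B)\land(A\to C)\to(A\to B\land C)$ &
$\lo{ax8}$ & $(A\to B)\to((B\to C)\to(A\to C))$\\
$\lo{ax4}$ & $A_i\to A_1\lor A_2$ &
$\lo{ax9}$ & $(A\to\dn B)\to(B\to\dn A)$\\
$\lo{ax5}$ & $(A\to C)\land(B\to C)\to(A\lor B\to C)$ &
$\lo{ax10}$ & $\dn\dn A\to A$\\[2pt]
$\lo{mp}$ & from $A$ and $A\to B$ infer $B$ &
$\lo{adj}$ & from $A$ and $B$ infer $A\land B$\\[4pt]
\hline\\[-6pt]
$\lo e$ & from $A$ infer $(A\to B)\to B$ &
$\lo j$ & $(A\to B)\land(B\to C)\to(A\to C)$\\
$\lo c$ & $A\to((A\to B)\to B)$ &
$\lo p$ & $A\land(A\to B)\to B$\\
$\lo x$ & $A\lor\dn A$ &
$\lo w$ & $(A\to(A\to B))\to(A\to B)$\\
$\lo r$ & $(A\to\dn A)\to\dn A$ & &
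\end{tabular}
\caption{The Hilbert system for $\TW$ (above) and seven further principles (below).}
\label{fig:ax}
\end{figure}

With the principles of Figure~\ref{fig:ax}, we put
\[
\EW=\TW+\lo e,\quad \lo{RW}=\TW+\lo c,\quad \lo{TWR}=\TW+\lo r,\quad
\lo{TWJ}=\TW+\lo j,\quad \lo R=\lo{RW}+\lo w .
\]
The logics $\lo{TWX}$, $\lo{EWX}$ and $\lo{RWX}$ result from adding $\lo x$. All
seven principles hold in $\lo R$. We identify a logic with its set of theorems.
Replacing the rule $\lo e$ by the two usual necessity axioms of $\lo E$ does not
change $\EW$ (Proposition~\ref{prop:eax} in the appendix). We write
$\Gamma\vdash_{\TW}A$ if $A$ is derivable from $\Gamma$ and the axioms of $\TW$
by $\lo{mp}$ and $\lo{adj}$.

The logic $\EW^+$ omits $\dn$, $\lo{ax9}$ and $\lo{ax10}$. The logic $\EWt$ adds
to $\EW$ a connective $\circ$ and a constant $\lo t$, with rules that make
$A\circ B\to C$ interderivable with $A\to(B\to C)$, and $A$ with $\lo t\to A$. We
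set $w(A\circ B)=w(A)+w(B)$ and $w(\lo t)=1$.

\begin{definition}[Frames]
Let $K\neq\varnothing$, $\cO\subseteq K$, $R\subseteq K^3$ and ${}^*\colon K\to K$.
Write $a\le b$ if $Roab$ for some $o\in\cO$. Then $\langle K,\cO,R,{}^*\rangle$
is a \emph{$\TW$-frame} if:
\begin{enumerate}[label=\textup{(F\arabic*)},nosep,leftmargin=3.5em]
\item $\le$ is a preorder and $\cO$ is upward closed;
\item if $Rabc$, $a'\le a$, $b'\le b$ and $c\le c'$, then $Ra'b'c'$;
\item $a^{**}=a$, and $Rabc$ implies $Rac^*b^*$;
\item if $Rabx$ and $Rxcd$, then $Rbcy$ and $Rayd$ for some $y$;
\item if $Rabx$ and $Rxcd$, then $Racy$ and $Rbyd$ for some $y$.
\end{enumerate}
It is a frame for $\EW$ and $\EWt$ if moreover
\begin{enumerate}[label=\textup{(F6)},nosep,leftmargin=3.5em]
\item for every $a$ there is $o\in\cO$ with $Raoa$.
\end{enumerate}
Frames for $\EW^+$ omit ${}^*$ and \textup{(F3)}. A $\TW$-frame is a frame for
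$\lo{TWX}$ if $o^*\le o$ for all $o\in\cO$, for $\lo{TWR}$ if $Raa^*a$ for all
$a$, and for $\lo R$ if $Raaa$ for all $a$ and $Rabc$ implies $Rbac$.
\end{definition}

Note that (F5) follows from (F3) and (F4): apply (F4) to $Rabx$ and $Rxd^*c^*$,
and then apply (F3) to both resulting triples.

\begin{definition}[Models]
A \emph{model} is a frame with a valuation $V$ that assigns an upward closed set
to each atom. Put $a\Vdash p$ iff $a\in V(p)$, evaluate $\land$ and $\lor$
pointwise, and let
\begin{align*}
a&\Vdash\dn A &&\text{iff}\quad a^*\nVdash A,\\
a&\Vdash A\to B &&\text{iff}\quad Rabc\text{ and }b\Vdash A\text{ always imply }c\Vdash B,\\
c&\Vdash A\circ B &&\text{iff}\quad Rabc\text{ for some }a\Vdash A\text{ and }b\Vdash B,\\
a&\Vdash\lo t &&\text{iff}\quad a\in\cO.
\end{align*}
Let $\ts A=\{a:a\Vdash A\}$. The formula $A$ is \emph{true} in the model if
$\cO\subseteq\ts A$.
\end{definition}

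Each $\ts A$ is upward closed, and $A\to B$ is true iff $\ts A\subseteq\ts B$. We
use these two facts without comment. The next theorem is the standard outcome of
the canonical model construction on prime theories~\cite{RLR82,Res00}.

\begin{theorem}\label{thm:compl}
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item Let $\lo L$ be one of $\TW,\EW,\EW^+,\EWt,\lo{TWX},\lo{TWR},\lo R$. A
formula is a theorem of $\lo L$ iff it is true in all $\lo L$-models.
\item Let $\Gamma$ be a set of formulas over a non-empty set $\lo{At}_0$ of
atoms. There is a $\TW$-model in which a formula $A$ over $\lo{At}_0$ is true iff
$\Gamma\vdash_{\TW}A$, and in which $a\le b$ whenever every formula over
$\lo{At}_0$ that holds at $a$ holds at $b$.
\end{enumerate}
\end{theorem}

\section{Binary blocks for entailment}\label{sec:blocks}

In this section we construct a finite $\EW$-frame from an $\EW$-model
$\cM=\langle K,\cO,R,{}^*,V\rangle$ and a formula $A_0$. Both are fixed until the
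end of Section~\ref{sec:track}. We say that two sets \emph{meet} if their
intersection is non-empty, and we write $X^*=\{a^*:a\in X\}$.

In~\cite{DG26}, a block of input formulas asserts that a pair of related worlds
exists. We keep this reading, put sets of worlds in the components, and allow any
one of the three positions to be left open.

\begin{definition}[Blocks]
For $X,Y,Z\subseteq K$ let
\begin{align*}
\blk YZ&=\{a: Rabc\text{ for some }b\in Y,\ c\in Z\},\\
X\blk\cdot Z&=\{b: Rabc\text{ for some }a\in X,\ c\in Z\},\\
X\blk Y\cdot&=\{c: Rabc\text{ for some }a\in X,\ b\in Y\}.
\end{align*}
\end{definition}

\subsection{Successors and finite covers}

Blocks with a world of $\cO$ in the first component carry the necessity of $\EW$.
Write $aSb$, and call $b$ a \emph{successor} of $a$, if $Raob$ for some
$o\in\cO$. Let $S[X]=X\blk\cO\cdot$. A set $X$ is \emph{closed} if
$S[X]\subseteq X$.

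\begin{lemma}\label{lem:S}
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If $aSx$ and $Rxcd$, then $Racd$. The relation $S$ is a preorder.
\item If $Rabx$ and $xSd$, then there is $y$ with $bSy$ and $Rayd$, and there is
$z$ with $aSz$ and $Rbzd$.
\item The sets $S[X]$ and $\ts{B\to C}$ are closed. If $Y$ is closed, so is
$X\blk Y\cdot$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) From $Raox$ and $Rxcd$, (F4) gives $y$ with $Rocy$ and $Rayd$. So $c\le y$,
and $Racd$ by (F2). Taking $c\in\cO$ gives transitivity, and (F6) is reflexivity.
Part (b) consists of (F4) and (F5) with $c\in\cO$. The first sentence of (c)
follows from (a), and the second from (b).
\end{proof}

We need finite approximations of $S$ in which a step between two sets can be made
from \emph{every} member of the first. Write $P\rightrightarrows Q$ if every
member of $P$ has a successor in $Q$. This is a preorder on subsets of $K$.

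\begin{lemma}[Finite covers]\label{lem:cover}
Let $\cY$ be a finite family of subsets of $K$ and let $m=2^{|\cY|}$. There is a
family $\cP$ of at most $2^{(2m)^m}$ non-empty sets with union $K$ such that, for
all $P\in\cP$ and $Y\in\cY$:
\begin{enumerate}[label=\textup{(C\arabic*)},nosep,leftmargin=3.5em]
\item if $P$ meets $Y$, then $P\subseteq Y$;
\item if some member of $P$ has a successor in $Y$, then
$P\rightrightarrows Q$ for some $Q\in\cP$ with $Q\subseteq Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Membership in the sets of $\cY$ divides $K$ into at most $m$ classes, which we
call \emph{colours}. It suffices to make each $P$ a subset of a colour and to
prove (C2) with colours in place of $Y$. Let $D(a)$ be the set of colours of
successors of $a$, and let $K_r=\{a:|D(a)|\le r\}$. Each $K_r$ is closed,
$K_0=\varnothing$ and $K_m=K$. By induction on $r$ we construct a family $\cP_r$
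with union $K_r$ that has the two properties. Let $\cP_0=\varnothing$.

Given $\cP_{r-1}$, fix an enumeration of it and let
$\Lambda=K_r\setminus K_{r-1}$. For $a\in\Lambda$, let $E(a)$ be the set of those
$Q\in\cP_{r-1}$ that contain a successor of $a$, and let $F(a)$ be the set of
colours of the successors of $a$ in $\Lambda$. If $a,b\in\Lambda$ and $aSb$, then
\[
D(b)=D(a),\qquad E(b)\subseteq E(a),\qquad F(b)\subseteq F(a).
\]
Call $b\in\Lambda$ \emph{stable} if all its successors in $\Lambda$ have the same
$E$ and $F$ as $b$. Every $a\in\Lambda$ has a stable successor: minimize
$|E|+|F|$ among its successors in $\Lambda$.

The \emph{plan} of a stable $b$ is the following function $g$ on $D(b)$. If
$C\in F(b)$, then $g(C)=\star$. Otherwise $b$ has a successor of colour $C$ in
$K_{r-1}$, and $g(C)$ is the first $Q\in E(b)$ with $Q\subseteq C$. The successors
of $b$ in $\Lambda$ are stable and have the same plan as $b$. For a plan $g$ and
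a colour $C$, let
\[
P(g,C)=\{a\in\Lambda\cap C: a\text{ has a stable successor with plan }g\}.
\]
Let $\cP_r$ consist of the members of $\cP_{r-1}$ and the non-empty sets
$P(g,C)$. Its union is $K_r$.

To check (C2), let $a\in P(g,C)$ have a successor of colour $C'$. The domain of
$g$ is $D(a)$, so $g(C')$ is defined. If $g(C')=Q\in\cP_{r-1}$, then every stable
world with plan $g$ has a successor in $Q$, whence
$P(g,C)\rightrightarrows Q$. If $g(C')=\star$, then every stable world with plan
$g$ has a successor in $\Lambda\cap C'$. That successor is itself stable with
plan $g$, whence $P(g,C)\rightrightarrows P(g,C')$.

Finally, put $q_r=|\cP_r|+2$. There are at most $q_{r-1}^m$ plans, so
$q_r\le q_{r-1}+mq_{r-1}^m\le q_{r-1}^{2m}$. Since $q_0=2$, the family
$\cP=\cP_m$ satisfies the bound.
\end{proof}

\subsection{Levels and the gluing of blocks}

Let $N=w(A_0)$ and $n=2N+1$. Let $\cX$ consist of the sets $\ts B$ and $S[\ts B]$
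for all subformulas $B$ of $A_0$. We are going to define finite covers
$\cP_1,\dots,\cP_{n-1}$ of $K$. An \emph{inner node} is a pair $\alpha=(P,k)$
with $P\in\cP_k$, and $\ell(\alpha)=k$ is its \emph{level}. The node is
\emph{low} if $k\le N$ and \emph{high} otherwise. In set-theoretic expressions,
$\alpha$ stands for $P$. Each inner node also receives a \emph{hull}
$\hat\alpha\supseteq\alpha$.

\begin{definition}[Nodes and hulls]\label{def:nodes}
For $k=1,\dots,N$ in turn, define the levels $k$ and $n-k$ as follows. With $i,j$
ranging over the positive integers such that $i+j=k$, let
\begin{align*}
\cL_k&=\cX\cup\{\hat\alpha\blk{\hat\beta}\cdot:\ \ell(\alpha)=i,\ \ell(\beta)=j\},\\
\cH_k&=\cX\cup\{\blk\beta\gamma,\ \hat\beta\blk\cdot\gamma:\
\ell(\beta)=j,\ \ell(\gamma)=n-i\}.
\end{align*}
Let $\cP_{n-k}$ be a cover given by Lemma~\ref{lem:cover} for
$\cH_k\cup\{X^*:X\in\cL_k\}$, and let $\cP_k=\{P^*:P\in\cP_{n-k}\}$. If
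$\ell(\alpha)=n-k$, put $\hat\alpha=\alpha$. If $\ell(\alpha)=k$, let
$\hat\alpha$ be the intersection of all closed $X\in\cL_k\cup\{K\}$ with
$\alpha\subseteq X$.
\end{definition}

Since $i,j<k$, each stage refers only to earlier stages.

\begin{definition}[Relations between inner nodes]
Put $(P,k)^*=(P^*,n-k)$. For inner nodes:
\begin{itemize}[nosep]
\item $R_0\alpha\beta\gamma$ holds iff $\ell(\alpha)+\ell(\beta)=\ell(\gamma)$
and $Rabc$ for some $a\in\hat\alpha$, $b\in\beta$, $c\in\gamma$;
\item $\alpha\lhd\beta$ holds iff $\ell(\alpha)=\ell(\beta)$ and either both are
low and $\beta\subseteq\hat\alpha$, or both are high and
$\alpha\rightrightarrows\beta$.
\end{itemize}
\end{definition}

\begin{fact}\label{fact:nodes}
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item Let $k\le N$. A node of level $k$ is included in every member of $\cL_k$
that it meets, and a node of level $n-k$ is included in every member of $\cH_k$
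that it meets.
\item Let $\alpha$ be low. Then $\hat\alpha$ is closed. If a node $\beta$ of the
same level meets $\hat\alpha$, then $\hat\beta\subseteq\hat\alpha$, and so
$\alpha\lhd\beta$.
\item If an inner node $\alpha$ meets a closed $X\in\cX$, then
$\hat\alpha\subseteq X$, and $\alpha\lhd\beta$ implies that $\beta$ meets $X$.
\end{enumerate}
\end{fact}

\begin{proof}
Part (a) is (C1). In (b), $\hat\alpha$ is an intersection of closed sets. The
node $\beta$ meets each of them, so it is included in each by (a). In (c), we
have $\alpha\subseteq X$ by (a), and the rest follows from the definitions.
\end{proof}

Two triples of $R_0$ with a common node may be witnessed by different worlds at
that node. The following lemma is the main step of the construction. It makes the
witnesses agree by moving the block that is recorded in the common node.

\begin{lemma}[Gluing]\label{lem:glue}
Suppose that $R_0\alpha\beta\xi$.
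\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If $R_0\xi\gamma\delta$, then $Rabx$ and $Rxcd$ for some $x$ and some
$a\in\hat\alpha$, $b\in\hat\beta$, $c\in\gamma$, $d\in\delta$.
\item If $\xi\lhd\delta$, then $Rabx$ and $xSd$ for some $x$ and some
$a\in\hat\alpha$, $b\in\hat\beta$, $d\in\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z=\hat\alpha\blk{\hat\beta}\cdot$. By assumption $\xi$ meets $Z$. For (a) we
need a world in $Z\cap\blk\gamma\delta$. For (b) we need a world in $Z$ with a
successor in $\delta$.

\noindent\textbf{Case 1.} $\xi$ is low, of level $k$. Then $\alpha$ and $\beta$
are low and $Z\in\cL_k$. The set $Z$ is closed by Lemma~\ref{lem:S}(c), and
$\xi\subseteq Z$ by Fact~\ref{fact:nodes}(a). Hence $\hat\xi\subseteq Z$. In (a),
$\hat\xi$ meets $\blk\gamma\delta$, and we are done. In (b),
$\delta\subseteq\hat\xi\subseteq Z$, and any member of $\delta$ will do because
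$S$ is reflexive.

\noindent\textbf{Case 2.} $\xi$ is high, of level $n-k$. Choose $x\in\xi\cap Z$.
In (a), put $j=\ell(\gamma)$ and $i=n-\ell(\delta)$. Then $i,j\ge1$ and $i+j=k$,
so $\blk\gamma\delta\in\cH_k$. As $\xi=\hat\xi$ meets this set, it is included in
it, and so $x\in\blk\gamma\delta$. In (b), $x$ has a successor in $\delta$ because
$\xi\rightrightarrows\delta$.
\end{proof}

\begin{lemma}\label{lem:witness}
Let $\alpha,\beta,\delta$ be inner nodes with
$\ell(\alpha)+\ell(\beta)=\ell(\delta)$. Suppose that $bSy$ and $Rayd$, where
$a\in\hat\alpha$, $b\in\hat\beta$ and $d\in\delta$. Then there is $\eta$ with
$\beta\lhd\eta$ and $R_0\alpha\eta\delta$.
\end{lemma}

\begin{proof}
If $\beta$ is low, then $y\in\hat\beta$. By Fact~\ref{fact:nodes}(b), any node
$\eta$ of level $\ell(\beta)$ that contains $y$ will do. If $\beta$ is high, of
level $n-k$, then $Y=\hat\alpha\blk\cdot\delta$ belongs to $\cH_k$, and
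$b\in\beta$ has the successor $y\in Y$. By (C2) there is a node $\eta\subseteq Y$
with $\beta\lhd\eta$. Since $\eta$ is non-empty, $R_0\alpha\eta\delta$.
\end{proof}

\begin{proposition}\label{prop:inner}
The following hold for inner nodes.
\begin{enumerate}[label=\textup{(P\arabic*)},nosep,leftmargin=3.5em]
\item If $R_0\alpha\beta\gamma$, then $R_0\alpha\gamma^*\beta^*$.
\item $\lhd$ is a preorder. If $\alpha\lhd\xi$ and $R_0\xi\gamma\delta$, then
$R_0\alpha\gamma\delta$.
\item If $R_0\alpha\beta\xi$ and $R_0\xi\gamma\delta$, then there is $\eta$ with
$R_0\beta\gamma\eta$ and $R_0\alpha\eta\delta$, and there is $\zeta$ with
$R_0\alpha\gamma\zeta$ and $R_0\beta\zeta\delta$.
\item If $R_0\alpha\beta\xi$ and $\xi\lhd\delta$, then there is $\eta$ with
$\beta\lhd\eta$ and $R_0\alpha\eta\delta$, and there is $\zeta$ with
$\alpha\lhd\zeta$ and $R_0\beta\zeta\delta$.
\end{enumerate}
\end{proposition}

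\begin{proof}
(P1) follows from (F3), since $\ell(\alpha)+(n-\ell(\gamma))=n-\ell(\beta)$.

For low nodes, (P2) holds because $\alpha\lhd\xi$ implies
$\hat\xi\subseteq\hat\alpha$. For high nodes, $\rightrightarrows$ is a preorder.
Moreover, $R_0\xi\gamma\delta$ gives $\xi\subseteq\blk\gamma\delta$, as in Case~2
above. A member of $\alpha$ has a successor in $\xi$, and so it lies in
$\blk\gamma\delta$ by Lemma~\ref{lem:S}(a).

For (P3), take $a,b,c,d,x$ from Lemma~\ref{lem:glue}(a). By (F4) there is $y$
with $Rbcy$ and $Rayd$. Let $\eta$ be a node of level $\ell(\beta)+\ell(\gamma)$
that contains $y$. The node $\zeta$, of level $\ell(\alpha)+\ell(\gamma)$, is
obtained in the same way from (F5).

For (P4), take $a,b,d,x$ from Lemma~\ref{lem:glue}(b), and then $y,z$ from
Lemma~\ref{lem:S}(b). Lemma~\ref{lem:witness} applied to $y$ gives $\eta$.
Applied to $z$, with $\alpha$ and $\beta$ interchanged, it gives $\zeta$.
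\end{proof}

\subsection{The finite frame}

It remains to supply an identity world and its star.

\begin{definition}\label{def:frame}
Let $W$ consist of the inner nodes and two further nodes $\z=(\cO,0)$ and
$\z^*=(\cO^*,n)$, which are each other's stars. Extend $\lhd$ by $\z\lhd\z$ and
$\z^*\lhd\z^*$. Let $R_1$ consist of the triples of $R_0$, the triples
$(\z,\alpha,\alpha)$ for $\alpha\in W$, and the triples $(\alpha,\z,\beta)$ and
$(\alpha,\beta^*,\z^*)$ for $\alpha\lhd\beta$.
\end{definition}

By inspection, $R_1\alpha\beta\gamma$ implies
$\ell(\alpha)+\ell(\beta)=\ell(\gamma)$, and
\begin{equation}\label{eq:boundary}
R_1\z\beta\gamma\iff\beta=\gamma,\qquad
R_1\alpha\z\gamma\iff\alpha\lhd\gamma,\qquad
R_1\alpha\beta\z^*\iff\alpha\lhd\beta^*.
\end{equation}
Every triple of $R_1$ belongs to $R_0$ or has one of these three forms.

\begin{proposition}\label{prop:frame}
$\langle W,\{\z\},R_1,{}^*\rangle$ is a finite $\EW$-frame whose order is the
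identity.
\end{proposition}

\begin{proof}
The order is the identity by~\eqref{eq:boundary}, so (F1) and (F2) hold. (F3)
follows from (P1) and Definition~\ref{def:frame}, and (F6) from the reflexivity
of $\lhd$. Now let $R_1\alpha\beta\xi$ and $R_1\xi\gamma\delta$. It suffices to
verify (F4). For later use, we also verify (F5) directly in the first three
cases.

\noindent\textbf{Case 1.} $\alpha=\z$. Then $\xi=\beta$. The node $\delta$
witnesses (F4), and $\gamma$ witnesses (F5).

\noindent\textbf{Case 2.} $\beta=\z$. Then $\alpha\lhd\xi$, and we claim that
$R_1\alpha\gamma\delta$. If $\xi$ is not inner, then $\alpha=\xi$. If $\gamma=\z$
or $\delta=\z^*$, the claim follows from~\eqref{eq:boundary} and the transitivity
of $\lhd$. Otherwise it is (P2). So $\gamma$ witnesses (F4), and $\delta$
witnesses (F5).

\noindent\textbf{Case 3.} $R_0\alpha\beta\xi$ and $\delta$ is inner. If $\gamma$
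is inner, both conditions follow from (P3). Otherwise $\gamma=\z$ and
$\xi\lhd\delta$, and both follow from (P4) and~\eqref{eq:boundary}.

\noindent\textbf{Case 4.} $R_0\alpha\beta\xi$ and $\delta=\z^*$. Then
$\xi\lhd\gamma^*$. By (P4) there is $\zeta$ with $\alpha\lhd\zeta$ and
$R_0\beta\zeta\gamma^*$. Hence $R_1\beta\gamma\zeta^*$ by (P1), and
$R_1\alpha\zeta^*\z^*$ by~\eqref{eq:boundary}. So $\zeta^*$ witnesses (F4).

\noindent\textbf{Case 5.} $\xi=\z^*$. Since levels add, $\gamma=\z$ and
$\delta=\z^*$. We have $R_1\beta\z\beta$ and $R_1\alpha\beta\z^*$, so $\beta$
witnesses (F4).
\end{proof}

\section{Tracking truth via levels}\label{sec:track}

We now compare truth at nodes with truth at their members. A node of level $k$
has only $n-k$ levels left for its blocks, so agreement can fail near the top
level, and dually near the bottom. The weight of a formula bounds how far this
failure extends.

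\subsection{Finite model property}

\begin{definition}[Tracking]
A set $U\subseteq W$ \emph{tracks} a subformula $B$ of $A_0$ if, for every
$\alpha\in W$:
\begin{enumerate}[label=\textup{(T\arabic*)},nosep,leftmargin=3.5em]
\item if $\ell(\alpha)\le n-w(B)$ and $\alpha\in U$, then $\alpha\subseteq\ts B$;
\item if $\ell(\alpha)\ge w(B)$ and $\alpha$ meets $\ts B$, then $\alpha\in U$.
\end{enumerate}
\end{definition}

Let $V_1(p)$ consist of $\z^*$ and the inner nodes included in $V(p)$. For
$U,U'\subseteq W$ let
\[
\dn U=\{\alpha:\alpha^*\notin U\},\qquad
U\to U'=\{\alpha: R_1\alpha\beta\gamma\text{ and }\beta\in U
\text{ always imply }\gamma\in U'\}.
\]

\begin{lemma}\label{lem:track}
The set $V_1(p)$ tracks each atom $p$ of $A_0$. If $U$ tracks $B$ and $U'$ tracks
$C$, then $U\cap U'$, $U\cup U'$, $\dn U$ and $U\to U'$ track $B\land C$,
$B\lor C$, $\dn B$ and $B\to C$ respectively, whenever the formula in question is
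a subformula of $A_0$.
\end{lemma}

\begin{proof}
The claim for atoms follows from Fact~\ref{fact:nodes}(a), and those for $\land$
and $\lor$ are immediate. Since $\ell(\alpha^*)=n-\ell(\alpha)$, condition (T1)
for $\dn B$ at $\alpha$ is the contrapositive of (T2) for $B$ at $\alpha^*$, and
vice versa. It remains to treat implication. Let $X=\ts{B\to C}$ and
$k=\ell(\alpha)$.

For (T1), let $k\le n-w(B)-w(C)$ and $\alpha\in U\to U'$. Take $a\in\alpha$ and
suppose that $Rabc$ and $b\Vdash B$. We must show $c\Vdash C$. Choose a node
$\gamma$ of level $k+w(B)$ that contains $c$. This is possible because
$1\le k+w(B)\le n-w(C)$. If $k\ge1$, choose a node $\beta$ of level $w(B)$ that
contains $b$. If $k=0$, then $a\in\cO$, so $b\le c$ and $c\Vdash B$, and we put
$\beta=\gamma$. In both cases $R_1\alpha\beta\gamma$, and $\beta\in U$ by (T2)
for $B$. Hence $\gamma\in U'$, and (T1) for $C$ gives $c\Vdash C$.

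For (T2), let $k\ge w(B)+w(C)$ and let $\alpha$ meet $X$. Suppose that
$R_1\alpha\beta\gamma$ and $\beta\in U$. As $\ell(\beta)\le n-k$, (T1) gives
$\beta\subseteq\ts B$. As $\ell(\gamma)\ge k$, it suffices by (T2) to show that
$\gamma$ meets $\ts C$. The set $X$ is a closed member of $\cX$. So every $\eta$
with $\alpha\lhd\eta$ meets $X$: this is Fact~\ref{fact:nodes}(c) if $\alpha$ is
inner, and trivial otherwise. Since $\alpha\ne\z$, there are three cases.
\begin{itemize}[nosep]
\item $R_0\alpha\beta\gamma$. Take witnesses $a,b,c$. Then
$a\in\hat\alpha\subseteq X$ and $b\Vdash B$, so $c\Vdash C$.
\item $\beta=\z$. Then $\cO\subseteq\ts B$ and $\alpha\lhd\gamma$. Take
$c\in\gamma\cap X$. By (F6), $Rcoc$ for some $o\in\cO$, so $c\Vdash C$.
\item $\gamma=\z^*$. Then $\alpha\lhd\beta^*$, so $b^*\in X$ for some
$b\in\beta$. By (F6), $Rb^*ob^*$ for some $o\in\cO$, and $Rb^*bo^*$ by (F3).
Since $b\Vdash B$, we obtain $o^*\Vdash C$, and $o^*\in\gamma$.\qedhere
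\end{itemize}
\end{proof}

\begin{theorem}[Finite model property for $\EW$]\label{thm:fmp}
Every non-theorem $A_0$ of $\EW$ fails to be true in a finite $\EW$-model, whose
size is bounded by a tower of exponentials of height linear in $|A_0|$. Hence
$\EW$ is decidable, by a primitive recursive procedure.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:compl}(a), choose $\cM$ with $\cO\not\subseteq\ts{A_0}$. Equip
the frame of Proposition~\ref{prop:frame} with the valuation $V_1$. By
Lemma~\ref{lem:track} and induction, each subformula of $A_0$ is tracked by its
truth set in the new model. Since $\ell(\z)=0\le n-w(A_0)$, (T1) gives
$\z\nVdash A_0$.

For the bound, let $s_0=1$ and let $s_k$ be the largest of
$|\cP_1|,\dots,|\cP_k|$. At stage $k$, Lemma~\ref{lem:cover} is applied to at most
$2|\cX|+3ks_{k-1}^2$ sets, and the resulting cover is at most triply exponential
in this number. There are $N\le|A_0|$ stages, $|\cX|\le2|A_0|$, and
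$|W|\le 2Ns_N+2$. To decide $A_0$, it suffices to inspect all models up to this
size, with valuations restricted to the atoms of $A_0$.
\end{proof}

\begin{rem}
A subformula that is true in $\cM$ need not be true in the finite model, because
(T2) says nothing about level $0$. This is unavoidable. If the construction
preserved the truth of hypotheses, it would decide derivability from finitely
many hypotheses in $\EW$. That problem is undecidable, as
Lemmas~\ref{lem:notile} and~\ref{lem:tile} below show (cf.~\cite{Urq84}).
\end{rem}

\subsection{The positive logic, fusion and the truth constant}

The construction adapts to the two other languages. For $\lo t$ we need a
non-trivial order, since inner nodes included in $\cO$ have to become regular
worlds. We first treat fusion. In this subsection $\lo t$ is counted among the
subformulas of $A_0$ whenever it is in the language. For $U,U'\subseteq W$, let
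$U\circ U'=\{\gamma:R_1\alpha\beta\gamma\text{ for some }\alpha\in U,\ \beta\in U'\}$.

\begin{lemma}\label{lem:fusion}
Let $B$ and $C$ be subformulas of $A_0$ with $\ts{B\circ C}\in\cX$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If $R_1\alpha\beta\gamma$, $\gamma\ne\z^*$, $\alpha\subseteq\ts B$ and
$\beta\subseteq\ts C$, then $\gamma\subseteq\ts{B\circ C}$.
\item If $B\circ C$ is a subformula of $A_0$, $U$ tracks $B$ and $U'$ tracks $C$,
then $U\circ U'$ tracks $B\circ C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\alpha=\z$, then $\cO\subseteq\ts B$, so
$\gamma=\beta\subseteq\ts C\subseteq\ts{B\circ C}$ by the reflexivity of $\le$.
Otherwise $\alpha$ and $\gamma$ are inner, and it suffices to show that $\gamma$
meets $\ts{B\circ C}$. We apply Fact~\ref{fact:nodes}(c) to the closed set
$S[\ts B]$. If $\beta=\z$, then $\cO\subseteq\ts C$ and $\alpha\lhd\gamma$, so
$\gamma$ meets $S[\ts B]\subseteq\ts{B\circ C}$. If $\beta$ is inner, take
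witnesses $a,b,c$ for $R_0\alpha\beta\gamma$. As $a\in\hat\alpha\subseteq S[\ts B]$,
there is $a'\Vdash B$ with $a'Sa$. Then $Ra'bc$ by Lemma~\ref{lem:S}(a), so
$c\Vdash B\circ C$.

(b) Condition (T1) follows from (a), since $\alpha$ and $\beta$ have level at most
$\ell(\gamma)$ whenever $R_1\alpha\beta\gamma$. For (T2), let
$\ell(\gamma)\ge w(B)+w(C)$, and let $Rabc$ with $a\Vdash B$, $b\Vdash C$ and
$c\in\gamma$. Choose $\alpha\ni a$ of level $w(B)$ and $\beta\ni b$ of level
$\ell(\gamma)-w(B)$. Then $\alpha\in U$ and $\beta\in U'$. If $\gamma$ is inner,
then $R_0\alpha\beta\gamma$. If $\gamma=\z^*$, then $c^*\in\cO$ and $Rac^*b^*$,
so $aSb^*$. Since $w(B)\le N$, the node $\alpha$ is low, and
Fact~\ref{fact:nodes}(b) gives $\alpha\lhd\beta^*$. Thus
$R_1\alpha\beta\gamma$ in both cases.
\end{proof}

\begin{theorem}\label{thm:variants}
Theorem~\ref{thm:fmp} also holds for $\EW^+$ and for $\EWt$.
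\end{theorem}

\begin{proof}
For $\EW^+$, read ${}^*$ as the identity on $K$ in Definition~\ref{def:nodes},
and omit $\z^*$ together with all triples containing it. Condition (F3) was used
only for (P1), for negation and in cases involving $\z^*$. Cases 1--3 of
Proposition~\ref{prop:frame} are now exhaustive, and they establish both (F4) and
(F5). The rest of the proof is unchanged.

For $\EWt$, let $T$ consist of $\z$, $\z^*$ and the inner nodes included in
$\cO$. It tracks $\lo t$ by Fact~\ref{fact:nodes}(a). Let $\preceq$ be the
reflexive transitive closure of
$\{(\beta,\gamma):R_1\tau\beta\gamma\text{ for some }\tau\in T\}$, and let $\up U$
be the $\preceq$-upward closure of $U$. Define
\[
R_2\alpha\beta\gamma\iff R_1\alpha\beta'\gamma'
\text{ for some }\beta'\succeq\beta\text{ and }\gamma'\preceq\gamma .
\]
We check that $\langle W,\up T,R_2,{}^*\rangle$ is an $\EW$-frame with order
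$\preceq$. If $\tau\in T$, $R_1\tau\alpha\alpha'$ and $R_1\alpha'\beta\gamma$,
then (F4) for $R_1$ gives $\eta\preceq\gamma$ with $R_1\alpha\beta\eta$. By
iteration, $R_2$ is $\preceq$-downward closed in its first argument. So it
satisfies (F2) with respect to $\preceq$. Consequently, if
$R_2\omega\beta\gamma$ with $\omega\in\up T$, then $R_2\tau\beta\gamma$ for some
$\tau\in T$, and so $\beta\preceq\gamma$. Conversely, $\beta\preceq\gamma$ implies
$R_2\z\beta\gamma$. Thus the order is $\preceq$, and (F1) holds. By (F3) for $R_1$
the star reverses $\preceq$, which gives (F3) for $R_2$. Condition (F6) is
inherited from $R_1$. For (F4), let $R_2\alpha\beta\xi$ and $R_2\xi\gamma\delta$.
Then $R_1\alpha\beta'\xi'$ with $\beta'\succeq\beta$ and $\xi'\preceq\xi$. By (F2)
we have $R_2\xi'\gamma\delta$, so $R_1\xi'\gamma'\delta'$ with
$\gamma'\succeq\gamma$ and $\delta'\preceq\delta$. A witness of (F4) for these two
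$R_1$-triples is, by (F2), a witness for the two given triples.

Use the valuation $p\mapsto\up V_1(p)$. On upward closed sets, the new frame
interprets $\land,\lor,\dn,\to$ by the same operations as before. It interprets
fusion by $\up(U\circ U')$ and $\lo t$ by $\up T$. In view of
Lemmas~\ref{lem:track} and~\ref{lem:fusion}(b), it remains to show that $\up U$
tracks a subformula $C$ whenever $U$ does. Condition (T2) is clear. Levels do not
decrease along $\preceq$, so for (T1) it suffices to consider one step
$R_1\tau\beta\gamma$ with $\tau\in T$, $\beta\subseteq\ts C$ and $\gamma\ne\z^*$.
Then $\tau\ne\z^*$, so $\tau\subseteq\ts{\lo t}$. As $\ts{\lo t\circ C}=\ts C$,
Lemma~\ref{lem:fusion}(a) gives $\gamma\subseteq\ts C$. We conclude as before that
$\z\nVdash A_0$.
\end{proof}

\section{Excluded middle and reductio: undecidability without contraction}
\label{sec:undec}

Slaney showed that $\lo{RWX}$ is subject to a form of Curry's paradox although it
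lacks contraction~\cite{Sla89}. We show here that excluded middle also brings
back undecidability, already over $\EW$. The reason is that it allows a
hypothesis $H$ to be discharged as a disjunct $\dn H$. We return to the language
without $\circ$ and $\lo t$. The following facts are proved in the appendix.

\begin{lemma}\label{lem:hilbert}
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item Let $\theta$ be a conjunction that has $p\to p$ as a conjunct for each
$p\in\lo{At}_0$. Then $\TW$ proves $\theta\to A$ for every axiom $A$ of $\TW$
over $\lo{At}_0$, in particular for every $B\to B$ over $\lo{At}_0$.
\item If $\lo{EWX}$ proves $C\lor A$ and $C\lor(A\to B)$, then it proves
$C\lor B$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:discharge}
Let $H$ be a conjunction that has $p\to p$ as a conjunct for every atom $p$ of
$H$ and $G$. If $H\vdash_{\TW}G$, then $\dn H\lor G$ is a theorem of both
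$\lo{EWX}$ and $\lo{TWR}$.
\end{proposition}

\begin{proof}
After a substitution, we may assume that the derivation of $G$ uses only atoms of
$H$. By induction, $\lo{EWX}$ proves $\dn H\lor A$ for each line $A$ of it. Use
$\lo x$ for the line $H$, $\lo{ax4}$ for axioms, distribution for $\lo{adj}$, and
Lemma~\ref{lem:hilbert}(b) for $\lo{mp}$.

For $\lo{TWR}$, take a model and $o\in\cO$ with $o\nVdash\dn H$, that is,
$o^*\Vdash H$. The frame condition gives $Roo^*o$ and $Ro^*oo^*$. The first triple
shows that $o^*\le o$, and so the second yields $Ro^*o^*o^*$. Hence the formulas
that hold at $o^*$ are closed under $\lo{mp}$, as well as under $\lo{adj}$. By
Lemma~\ref{lem:hilbert}(a) they include all axioms used in the derivation. So
$o^*\Vdash G$, and therefore $o\Vdash G$. Now apply Theorem~\ref{thm:compl}(a).
\end{proof}

\subsection{Undecidability via tilings}

A \emph{tile system} is a finite non-empty set $\cT$ with relations
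$\lo{Hor},\lo{Ver}\subseteq\cT^2$. A \emph{tiling} of a region of $\mathbb N^2$ is
a map $f$ from it to $\cT$ with $(f(x,y),f(x+1,y))\in\lo{Hor}$ and
$(f(x,y),f(x,y+1))\in\lo{Ver}$ wherever these are defined. By K\H{o}nig's lemma,
$\cT$ tiles $\mathbb N^2$ iff it tiles every finite square. By Berger's
theorem~\cite{Ber66}, this property is undecidable.

We use atoms $h,v,q$ and \emph{cell atoms} $p_\tau^{i,j}$ for $\tau\in\cT$, with
all superscripts read modulo $2$. Put $\lo{rt}(q)=\lo{up}(q)=q$. For
$p=p_\tau^{i,j}$, put
\[
\lo{rt}(p)=p\lor\bigvee_{(\tau,\sigma)\in\lo{Hor}}p_\sigma^{i+1,j},\qquad
\lo{up}(p)=p\lor\bigvee_{(\tau,\sigma)\in\lo{Ver}}p_\sigma^{i,j+1},
\]
omitting empty disjunctions. Let $F^{i,j}$ be the disjunction of $q$ and all cell
atoms whose superscript is not $(i,j)$. Let $G$ be the implication from the
disjunction of all cell atoms to $F^{0,0}$. Let $H$ be the conjunction of:
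\begin{enumerate}[label=(H\arabic*),nosep,leftmargin=3.5em]
\item $p\to(h\to\lo{rt}(p))$, $h\to(p\to\lo{rt}(p))$ and
$p\to(v\to\lo{up}(p))$, where $p$ is a cell atom or $q$;
\item $p\land p'\to q$, for distinct cell atoms $p,p'$;
\item $(h\to F^{i+1,j})\to F^{i,j}$ and $(v\to F^{i,j+1})\to F^{i,j}$, for all
$i,j$;
\item $p\to p$, for each atom $p$ in use.
\end{enumerate}

\begin{lemma}\label{lem:notile}
If $H\nvdash_{\TW}G$, then $\cT$ tiles $\mathbb N^2$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:compl}(b), take a $\TW$-model in which $H$ is true and $G$ is
not. Write $a\leadsto_h b$ if $Raeb$ or $Reab$ for some $e\Vdash h$. Write
$a\leadsto_v b$ if $Raeb$ for some $e\Vdash v$. Then
\begin{equation}\label{eq:square}
a\leadsto_h b\leadsto_v c\quad\text{implies}\quad
a\leadsto_v b'\leadsto_h c\text{ for some }b'.
\end{equation}
Indeed, let $Rbe'c$ with $e'\Vdash v$. We obtain $b'$ with $Rae'b'$ and $Reb'c$
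from (F5) if $Raeb$, and from (F4) if $Reab$.

Fix $m$. Some world $g_{0,0}$ satisfies a cell atom and refutes $F^{0,0}$.
Repeated use of (H3) gives a path
\[
g_{0,0}\leadsto_h\dots\leadsto_h g_{m,0}\leadsto_v\dots\leadsto_v g_{m,m}
\]
on which $g_{x,y}\nVdash F^{x,y}$. Using~\eqref{eq:square} row by row, from right
to left, complete it to a grid $(g_{x,y})_{x,y\le m}$ with
$g_{x,y}\leadsto_h g_{x+1,y}$ and $g_{x,y}\leadsto_v g_{x,y+1}$.

By (H1), $q$ is preserved along both kinds of step. It fails at $g_{m,m}$, so it
fails throughout the grid. By (H1) and (H2), each grid point therefore satisfies
exactly one cell atom. By (H1) again, vertical steps preserve its first
superscript and horizontal steps preserve its second. On the path the superscript
at $g_{x,y}$ is $(x,y)$ modulo $2$, so the same holds everywhere. In particular,
neighbouring points satisfy different cell atoms, and (H1) forces their tiles to
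match. Thus $\cT$ tiles every square.
\end{proof}

For the converse we use a frame on a vector space, in the spirit of the geometric
frames of~\cite{Urq84}.

\begin{lemma}\label{lem:tile}
If $\cT$ tiles $\mathbb N^2$, then there is an $\lo R$-model in which $H$ is true
and $\dn H\lor G$ is not.
\end{lemma}

\begin{proof}
Let $K$ be the space of finitely supported real sequences, with unit vectors
$e_0,e_1,\dots$. Put $\cO=\{0\}$ and $a^*=-a$. Let $Rabc$ hold iff
$c=\lambda a+\mu b$ for some $\lambda,\mu>0$. Then $a\le b$ iff $b$ is a positive
multiple of $a$, which gives (F1) and (F2). Solving $c=\lambda a+\mu b$ for $-b$
gives (F3). The existence of $x$ in (F4) and (F5), and likewise that of $y$,
means that $d$ is a combination of $a,b,c$ with positive coefficients. Finally,
$Raaa$ holds, and $Rabc$ implies $Rbac$. So this is an $\lo R$-frame.

Let $f$ be a tiling. A vector without negative entries has \emph{position}
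$(x,y)$ if it has $x$ non-zero entries of even index and $y$ of odd index. Let it
satisfy the cell atom $p_{f(x,y)}^{x,y}$ and no other cell atom. Vectors with a
negative entry satisfy no cell atom. Let $h$ hold at the positive multiples of
the $e_{2i}$, let $v$ hold at the positive multiples of the $e_{2i+1}$, and let
$q$ hold nowhere. This valuation is invariant under positive scaling.

A positive combination of a vector at position $(x,y)$ with an $h$-vector has
position $(x,y)$ or $(x+1,y)$, and similarly for $v$. So (H1) is true, and (H2)
and (H4) are clearly true. A vector $a$ refutes $F^{i,j}$ iff it has a negative
entry or its position is $(i,j)$ modulo $2$. In that case, let $k$ be an even
index outside the support of $a$. Then $a+e_k$ refutes $F^{i+1,j}$, so
$a\nVdash h\to F^{i+1,j}$. The same argument with an odd index applies to $v$.
Hence (H3) is true.

Since $0^*=0\Vdash H$, we have $0\nVdash\dn H$. The vector $0$ satisfies a cell
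atom and refutes $F^{0,0}$, and $R000$. So $0\nVdash G$.
\end{proof}

\begin{theorem}\label{thm:undec}
Every set of formulas $\lo L$ with $\lo{EWX}\subseteq\lo L\subseteq\lo R$ or
$\lo{TWR}\subseteq\lo L\subseteq\lo R$ is undecidable.
\end{theorem}

\begin{proof}
If $\cT$ does not tile $\mathbb N^2$, then $\dn H\lor G\in\lo L$ by
Lemma~\ref{lem:notile} and Proposition~\ref{prop:discharge}. If it does, then
$\dn H\lor G\notin\lo L$ by Lemma~\ref{lem:tile}.
\end{proof}

\subsection{The standard extensions of $\TW$}

The rule $\lo e$ cannot be dropped from the first half of
Theorem~\ref{thm:undec}.

\begin{proposition}\label{prop:twx}
$\lo{TWX}$ is decidable.
\end{proposition}

\begin{proof}
By the distributive, De Morgan and double negation laws, each formula is
effectively equivalent to a conjunction of clauses
\[
C=\bigvee_i p_i\lor\bigvee_j\dn q_j\lor\bigvee_k J_k\lor\bigvee_l\dn I_l,
\]
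where the $p_i,q_j$ are atoms and the $J_k,I_l$ are implications. Let
$\lo{At}_0$ be the set of atoms of $C$. Let $I$ be the conjunction of all $I_l$
and all $p\to p$ with $p\in\lo{At}_0$. We claim that $C\in\lo{TWX}$ iff some
$p_i$ equals some $q_j$, or $I\to J_k\in\TW$ for some $k$. This suffices, as $\TW$
is decidable~\cite{Bra91}.

The condition is sufficient, because $\lo x$ and distribution yield
$I\lor\bigvee_l\dn I_l$. Suppose that it fails. Take the model of
Theorem~\ref{thm:compl}(b) for $\Gamma=\varnothing$, and for each $k$ choose a
world $a_k$ with $a_k\Vdash I$ and $a_k\nVdash J_k$. By
Lemma~\ref{lem:hilbert}(a), $a_k$ satisfies every $B\to B$ over $\lo{At}_0$. So
$Ra_kbc$ implies $b\le c$.

Add two worlds $0$ and $u$, each equal to its own star, and replace $\cO$ by
$\{0,u\}$. Add the triples $(0,0,0)$ and $(0,u,u)$, the triples $(0,b,c)$ for old
worlds $b\le c$, and the triples $(u,b,c)$ such that $Ra_kbc$ for some $k$. The
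new order is the old one together with the identity on $\{0,u\}$, and (F1)--(F3)
are immediate. For (F4), let $Rabx$ and $Rxcd$. If $a=0$, then $b\le x$, so $Rbcd$
and $y=d$ is a witness. Otherwise $b$ and $x$ are old, hence so are $c$ and $d$,
and we apply the old (F4) to $a$ or to the relevant $a_k$. We have thus obtained a
$\lo{TWX}$-frame.

Let exactly the atoms $q_j$ hold at $u$, and none at $0$. Old worlds satisfy the
same formulas as before. So $u$ satisfies every $I_l$ and refutes every $J_k$.
Since $u^*=u$, it refutes $C$.
\end{proof}

\begin{theorem}[Classification]\label{thm:class}
Let $\Sigma\subseteq\{\lo e,\lo c,\lo x,\lo r,\lo j,\lo p,\lo w\}$. Then
$\TW+\Sigma$ is decidable iff $\Sigma\subseteq\{\lo e,\lo c\}$ or
$\Sigma=\{\lo x\}$. The decidable logics of this form are therefore $\TW$, $\EW$,
$\lo{RW}$ and $\lo{TWX}$.
\end{theorem}

\begin{proof}
The rule $\lo e$ is derivable from $\lo c$, so the stated sets $\Sigma$ give these
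four logics. They are decidable by~\cite{Bra91}, Theorem~\ref{thm:fmp},
\cite{Bra90} and Proposition~\ref{prop:twx}, respectively.

If $\Sigma$ contains $\lo r$, or contains $\lo x$ together with $\lo e$ or
$\lo c$, then Theorem~\ref{thm:undec} applies. In the remaining cases $\Sigma$
contains $\lo j$, $\lo p$ or $\lo w$. Now $\TW$ proves $D\to(D\to B)$ for
$D=A\land(A\to B)$, so $\lo w$ yields $\lo p$. By $\lo{ax7}$, the antecedent of
$\lo j$ implies $(A\to B)\land((A\to B)\to(A\to C))$, so $\lo p$ yields $\lo j$.
Hence the logic lies between $\lo{TWJ}$ and $\lo R$. As $\lo R$ is conservative
over its positive version $\lo R^+$~\cite{Mey73}, the negation-free theorems of
the logic lie between $\lo{TWJ}^+$ and $\lo R^+$. Every set of formulas in that
interval is undecidable by Knudstorp's theorem~\cite{Knu26}, which extends
Urquhart's result for $\lo p$ and $\lo w$~\cite{Urq84}.
\end{proof}

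\section{Concluding remarks}\label{sec:con}

By recording at each node the lighter of two adjacent blocks, we have obtained
finite models for $\EW$. With the results on excluded middle and reductio, this
settles the decision problem for all extensions of $\TW$ by the principles of
Figure~\ref{fig:ax}. Two questions are left open.

\smallskip
\noindent\textbf{Complexity.}\
Our decision procedure is primitive recursive, but its bound is not elementary.
We have proved no lower bound, either for the size of countermodels or for the
decision problem of $\EW$.

\smallskip
\noindent\textbf{A nested calculus for $\EW$.}\
We have used blocks only to build models. It would be interesting to extend the
calculus of~\cite{DG26} to a cut-free calculus for $\EW$, and to see whether the
plans of Lemma~\ref{lem:cover} give a loop check that makes proof search
terminate.

\section*{AI Disclosure}

This paper, including its proofs, was produced by the AI system Claude. The proofs
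have not been checked in a proof assistant.

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:hilbert}]
(a) We first derive $\theta\to(B\to B)$ by induction on $B$. The case of atoms is
given. The inductive steps use the following theorems of $\TW$:
\begin{align*}
&(B\to B)\land(C\to C)\to(B\land C\to B\land C), &&(B\to B)\to(\dn B\to\dn B),\\
&(B\to B)\land(C\to C)\to(B\lor C\to B\lor C), &&(C\to C)\to((B\to C)\to(B\to C)).
\end{align*}
Every axiom has the form $B\to C$, and then $\lo{ax7}$ and $\lo{mp}$ give
$(B\to B)\to(B\to C)$. Hence $\TW$ proves $\theta\to(B\to C)$.

(b) Let $D=(A\to B)\land(C\to C)$. By $\lo{ax4}$, $\lo{ax7}$ and $\lo{ax5}$ we
have $D\to(C\lor A\to C\lor B)$. From $C\lor A$, the rule $\lo e$ gives
$(C\lor A\to C\lor B)\to C\lor B$. So $D\to C\lor B$ is a theorem. From
$C\lor(A\to B)$ and $C\to C$, adjunction and distribution give $C\lor D$. Hence
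$C\lor B$ is a theorem.
\end{proof}

\begin{proposition}\label{prop:eax}
Write $\Box A$ for $(A\to A)\to A$. Then $\EW$ has the same theorems as the
extension of $\TW$ by the axioms $((A\to A)\to B)\to B$ and
$\Box A\land\Box B\to\Box(A\land B)$.
\end{proposition}

\begin{proof}
The first axiom follows by $\lo e$. For the second, it suffices to show that in an
$\EW$-model $a\Vdash\Box A$ iff all successors of $a$ satisfy $A$. The forward
direction holds because $\cO\subseteq\ts{A\to A}$. For the converse, let $Rabc$
and $b\Vdash A\to A$. Since $cSc$, Lemma~\ref{lem:S}(b) gives a successor $z$ of
$a$ with $Rbzc$. So $c\Vdash A$.

In the axiomatic system, call $A$ \emph{good} if $(D\to D)\to A$ is a theorem for
some $D$. If $A$ is good, then $\lo{ax8}$ and the first axiom give
$(A\to B)\to B$ for all $B$, and in particular $\Box A$. Every axiom is good,
being a provable implication (see the proof of Lemma~\ref{lem:hilbert}(a)). If $A$
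is good and $A\to B$ is a theorem, then $B$ is good. If $A$ and $B$ are good, the
second axiom gives $\Box(A\land B)$, so $A\land B$ is good. Thus all theorems are
good, and the system is closed under $\lo e$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB75} A.~R. Anderson and N.~D. Belnap. \emph{Entailment: The Logic of
Relevance and Necessity}, volume~I. Princeton University Press, 1975.

\bibitem{Ber66} R.~Berger. The undecidability of the domino problem.
\emph{Memoirs of the American Mathematical Society}, 66, 1966.

\bibitem{Bra90} R.~T. Brady. The Gentzenization and decidability of RW.
\emph{Journal of Philosophical Logic}, 19:35--73, 1990.

\bibitem{Bra91} R.~T. Brady. Gentzenization and decidability of some
contraction-less relevant logics. \emph{Journal of Philosophical Logic},
20:97--117, 1991.

\bibitem{Bra03} R.~T. Brady. Semantic decision procedures for some relevant
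logics. \emph{Australasian Journal of Logic}, 1, 2003.

\bibitem{DG26} F.~De Martin Polo and H.~Gao. Tracking relevance syntactically: A
nested approach to weak relevant logic. arXiv preprint, November 2026.

\bibitem{Fin74a} K.~Fine. Models for entailment. \emph{Journal of Philosophical
Logic}, 3:347--372, 1974.

\bibitem{Fin74b} K.~Fine. Logics containing K4. Part I. \emph{Journal of Symbolic
Logic}, 39:31--42, 1974.

\bibitem{GS98} D.~M. Gabbay and V.~B. Shehtman. Products of modal logics, part 1.
\emph{Logic Journal of the IGPL}, 6:73--146, 1998.

\bibitem{Gia83} S.~Giambrone. \emph{Gentzen Systems and Decision Procedures for
Relevant Logics}. PhD thesis, Australian National University, 1983.

\bibitem{Gia85} S.~Giambrone. $TW_+$ and $RW_+$ are decidable. \emph{Journal of
Philosophical Logic}, 14:235--254, 1985.

\bibitem{Knu26} S.~B. Knudstorp. Undecidability in relevant logic.
arXiv:2605.29880, 2026.

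\bibitem{Mey73} R.~K. Meyer. On conserving positive logics. \emph{Notre Dame
Journal of Formal Logic}, 14:224--236, 1973.

\bibitem{MR73} R.~K. Meyer and R.~Routley. Classical relevant logics I.
\emph{Studia Logica}, 32:51--66, 1973.

\bibitem{PS92} G.~Priest and R.~Sylvan. Simplified semantics for basic relevant
logics. \emph{Journal of Philosophical Logic}, 21:217--232, 1992.

\bibitem{Res98} G.~Restall. Displaying and deciding substructural logics 1:
Logics with contraposition. \emph{Journal of Philosophical Logic}, 27:179--216,
1998.

\bibitem{Res00} G.~Restall. \emph{An Introduction to Substructural Logics}.
Routledge, 2000.

\bibitem{RLR82} R.~Routley, V.~Plumwood, R.~K. Meyer and R.~T. Brady.
\emph{Relevant Logics and their Rivals}, volume~1. Ridgeview, 1982.

\bibitem{Sla89} J.~K. Slaney. RWX is not Curry paraconsistent. In G.~Priest,
R.~Routley and J.~Norman, editors, \emph{Paraconsistent Logic: Essays on the
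Inconsistent}. Philosophia Verlag, 1989.

\bibitem{Urq84} A.~Urquhart. The undecidability of entailment and relevant
implication. \emph{Journal of Symbolic Logic}, 49:1059--1073, 1984.

\end{thebibliography}
\end{document}
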